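\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\overline{\mathrm{Ric}}}
\newcommand{\Rm}{\overline{\mathrm{R}}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title[Minimal disks in negative curvature]
{Stability and uniqueness of minimal disks in negative curvature, without pinching}
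\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Nitsche, a smooth Jordan curve of total curvature at most
$4\pi$ spans exactly one minimal disk in $\R^3$. Alvarez, Lefeuvre, Lowe and
Smith obtained a version of this for mean convex Riemannian $3$-balls, assuming
pinched negative curvature and a bound on the derivative of the Ricci tensor.
We give a short proof of their theorem, in which the only curvature hypothesis
is that the sectional curvature be negative. Strict stability comes from
solving one Cauchy--Riemann equation, and uniqueness comes from Liouville's
theorem for subharmonic functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
This paper concerns curves which span only one minimal disk. The model result
is due to Nitsche \cite{Nit73}: \emph{in $\R^3$, a smooth Jordan curve whose
total curvature does not exceed $4\pi$ spans a single minimal disk, and this
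disk is strictly stable.} In constant curvature, stability was treated by
Barbosa--do Carmo \cite{BdC80} and uniqueness by Li-Jost \cite{LJ94}.

Variable curvature was addressed recently by Alvarez--Lefeuvre--Lowe--Smith
\cite{ALLSa}. They consider a Riemannian $3$-ball with mean convex boundary
such that, for some $\kappa>0$,
\begin{equation}\label{eq:pinching}
-(1+\alpha_\star)\kappa^2\leq\overline{\mathrm{sect}}\leq-\kappa^2\ ,\qquad
\|\overline\nabla\,\Ric\|\leq\alpha_\star\kappa^3\ ,\qquad
\alpha_\star=\tfrac{4\sqrt{17}-8}{13}\ ,
\end{equation}
and they show that a smooth Jordan curve in the boundary, of total curvature at
most $4\pi$, spans just one embedded minimal disk, which is strictly stable.
Their proof of stability combines the Simons identity, a refined Kato
inequality and an eigenvalue comparison theorem. Uniqueness is then deduced
from White's compactness theorem and mapping degree \cite{Whi87,Whi91}, the
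degree being computed on small circles with the help of varifolds. We give a
direct argument which uses none of these tools, and which replaces
\eqref{eq:pinching} by the condition $\overline{\mathrm{sect}}<0$.

\subsection{Main results}
Throughout, $M$ is the closed $3$-ball with a smooth Riemannian metric
$\overline g$ and Levi-Civita connection $\overline\nabla$. Its boundary is
\emph{mean convex} if the mean curvature vector of $\partial M$ points inward
or vanishes at each point. The \emph{total curvature} of a smooth closed curve
$c:\R/L\Z\to M$, parametrized by arc length, is
\begin{equation*}
K_c:=\int_0^Lk(s)\,\dd s\ ,\qquad\text{where}\qquad
k:=|\overline\nabla_{c'}c'|\ .
\end{equation*}

\begin{theoremABC}\label{thm:A}
Let $M$ have negative sectional curvature and mean convex boundary, and let $c$
be a smooth Jordan curve in $\partial M$ with $K_c\leq4\pi$. Then $c$ bounds
exactly one immersed minimal disk in $M$. This disk is embedded and strictly
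stable.
\end{theoremABC}

\begin{remark}
Theorem \ref{thm:A} contains \cite[Theorem A]{ALLSa}. As noted in that paper,
the existence of an embedded minimal disk is a theorem of Meeks--Yau
\cite{MY82}, so that what has to be proved is uniqueness and strict stability.
We obtain uniqueness among all immersed disks, and not only among embedded
ones.
\end{remark}

The stability assertion is a special case of the next result, which contains
\cite[Theorem B]{ALLSa} and requires nothing of $\partial M$.

\begin{theoremABC}\label{thm:B}
Let $M$ have negative sectional curvature, and let $D$ be an immersed minimal
disk in $M$ with Gaussian curvature $\sigma$. If $\int_D|\sigma|\leq2\pi$, and
in particular if the total curvature of $\partial D$ is at most $4\pi$, then
$D$ is strictly stable.
\end{theoremABC}

\subsection{The method and its sources}
Both proofs extend a function from a disk to the whole complex plane, and in
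both the bound $4\pi$ is exactly what keeps the extension bounded.

For stability, we add a tangential field to a given normal variation so as to
make it conformal. This device is that of Ejiri--Micallef \cite{EM08}. It turns
the second variation of area into a positive integral plus a boundary term. We
observe that, if the tangential field is taken to be a suitable Cauchy
transform, then the boundary term also has the right sign.

For uniqueness, we attach a flat funnel to $M$ along $c$. The resulting space
is $\CAT$, and every minimal disk bounded by $c$ is completed by the funnel to
a plane. This construction is due to Stadler \cite[\S3.1]{Sta21}, who used it,
in place of the exterior cone of Ekholm--White--Wienholtz \cite{EWW02}, to
prove the F\'ary--Milnor theorem in $\CAT$ spaces. We parametrize two such
planes conformally, with the same normalization at infinity, and we observe
that the distance between the parametrizations is bounded. It is also
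subharmonic, as is classical for harmonic maps into nonpositively curved
targets \cite{SY79,KS93}. Liouville's theorem then forces the disks to
coincide. To our knowledge, these two observations are new.

\section{Geometric preliminaries}

From now on, $M$ has negative sectional curvature. Our sign convention is that
$\Rm(X,Y,Y,X)$ is the sectional curvature of an orthonormal pair $(X,Y)$.

\subsection{Minimal disks and stability}
An \emph{immersed minimal disk bounded by $c$} is a smooth minimal immersion
into $M$ of a closed disk $D$, taking $\partial D$ diffeomorphically onto $c$,
and considered up to reparametrization. We write $\nabla$ for the induced
connection, $\nu$ for a unit normal, $A:=\overline\nabla\nu$ for the shape
operator, and $\overline\sigma$ for the ambient sectional curvature of $TD$.
Since $\tr A=0$, the Gauss equation and the trace of the Codazzi equation read
\begin{equation}\label{eq:GC}
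\sigma=\overline\sigma-\tfrac12\|A\|^2<0\qquad\text{and}\qquad
\Div A=\Ric(\nu,\cdot)|_{TD}\ .
\end{equation}
The geodesic curvature of $\partial D$ in $D$ is at most $k$, so the
Gauss--Bonnet theorem gives
\begin{equation}\label{eq:GB}
0<\int_D|\sigma|\leq K_c-2\pi\ .
\end{equation}
The disk is \emph{strictly stable} if the least Dirichlet eigenvalue of its
Jacobi operator $J:=-\Delta-\|A\|^2-\Ric(\nu,\nu)$ is positive, that is, if
\begin{equation*}
\int_Du\,Ju=\int_D\Big(|\nabla u|^2-\big(\|A\|^2+\Ric(\nu,\nu)\big)u^2\Big)>0
\end{equation*}
for every smooth $u\not\equiv0$ vanishing on $\partial D$.

\begin{theorem}[Meeks--Yau {\cite[Theorems 1 and 2]{MY82}}]\label{thm:MY}
If $\partial M$ is mean convex, then every smooth Jordan curve in $\partial M$
bounds a smoothly embedded minimal disk in $M$.
\end{theorem}

\subsection{Nonpositively curved metric spaces}\label{ss:CAT}
We use three textbook facts about complete length spaces
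\cite[Theorems II.4.1, II.11.1 and II.3.9]{BH99}.
\begin{enumerate}
\item A simply connected, locally $\CAT$ space is $\CAT$ (Cartan--Hadamard).
\item Gluing two $\CAT$ spaces along a geodesic segment gives a $\CAT$ space
(Reshetnyak).
\item A space is $\CAT$ if the mutual distances of any four of its points are
limits of those of four points of $\CAT$ spaces.
\end{enumerate}
If $x_0$ and $y_0$ are the midpoints of $[x_-,x_+]$ and $[y_-,y_+]$ in a $\CAT$
space, and if $\ell_x$ and $\ell_y$ are the lengths of these segments, then
(see \cite[\S2.1]{KS93})
\begin{align}
d(z,x_0)^2&\leq\tfrac12d(z,x_+)^2+\tfrac12d(z,x_-)^2-\tfrac14\ell_x^2
\qquad\text{for all }z\ ,\label{eq:CN}\\
d(x_0,y_0)^2&\leq\tfrac12d(x_+,y_+)^2+\tfrac12d(x_-,y_-)^2
-\tfrac14(\ell_x-\ell_y)^2\ .\label{eq:quad}
\end{align}

Mean convexity enters the proof of uniqueness only through the following
known fact.

\begin{lemma}\label{lem:MCAT}
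If $\partial M$ is mean convex, then $M$, with its length metric, is $\CAT$.
\end{lemma}

\begin{proof}
By the theorem of Alexander--Berg--Bishop \cite{ABB93}, a Riemannian manifold
with boundary is locally $\CAT$ if its sectional curvature is nonpositive, and
if the intrinsic sectional curvature of the boundary is nonpositive on each
tangent $2$-plane all of whose normal curvatures bend away from the interior.
Here $\partial M$ is a mean convex surface. Where neither principal curvature
bends inward, both therefore vanish, and $\partial M$ is negatively curved by
the Gauss equation. As $M$ is compact and simply connected, it is $\CAT$.
\end{proof}

\section{Conformal variations of minimal disks}

Fix an immersed minimal disk $D$, with outward conormal $\eta$, and a smooth
function $u$ vanishing on $\partial D$. Let $Y$ be a tangent vector field which
is $C^1$ on $D$ and smooth in its interior, and put $X:=u\nu+Y$. The tangential
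part of $\overline\nabla X$ is the endomorphism
\begin{equation*}
B:=\nabla Y+uA
\end{equation*}
of $TD$. We call $X$ \emph{conformal} if $B$ is complex linear, that is, if it
commutes with rotation by $\pi/2$. With $(e_1,e_2)$ an orthonormal frame of
$TD$, we set
\begin{equation*}
\mathcal R(X):=\sum_{m=1}^2\Rm(e_m,X,X,e_m)\ .
\end{equation*}
Note that $\mathcal R(X)<0$ wherever $X\neq0$.

\subsection{The second variation}

\begin{lemma}\label{lem:secondvar}
If $X$ is conformal, then
\begin{equation*}
\int_Du\,Ju\geq-\int_D\mathcal R(X)-\frac12\int_{\partial D}\partial_\eta|Y|^2\ .
\end{equation*}
\end{lemma}

\begin{proof}
Since $A$ is symmetric and trace-free,
\begin{align*}
|\nabla u-AY|^2&=|\nabla u|^2-2\langle\nabla u,AY\rangle+\tfrac12\|A\|^2|Y|^2\ ,\\
2\det B&=2\det\nabla Y-2u\tr(A\nabla Y)-\|A\|^2u^2\ ,\\
-\mathcal R(X)&=-\Ric(\nu,\nu)u^2-2u\,\Ric(\nu,Y)-\overline\sigma|Y|^2\ .
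\end{align*}
Put $W:=(\Div Y)Y-\nabla_YY$. By \eqref{eq:GC} and the Ricci identity
respectively,
\begin{align*}
\Div(uAY)&=\langle\nabla u,AY\rangle+u\tr(A\nabla Y)+u\,\Ric(\nu,Y)\ ,\\
\Div W&=2\det\nabla Y-\sigma|Y|^2\ .
\end{align*}
Adding the first three lines, and using the Gauss equation, we obtain
\begin{multline*}
|\nabla u-AY|^2+2\det B-\mathcal R(X)\\
=|\nabla u|^2-\big(\|A\|^2+\Ric(\nu,\nu)\big)u^2+\Div(W-2uAY)\ .
\end{multline*}
As $B$ is complex linear, $\det B\geq0$ and $(\tr B)\mathrm{Id}-B=B^*$. Along
$\partial D$ we have $u=0$ and $B=\nabla Y$, so that
$W=(\nabla Y)^*Y=\frac12\nabla|Y|^2$ there. The divergence theorem now gives
the result.
\end{proof}

\subsection{Choosing the tangential field}

\begin{lemma}\label{lem:Cauchy}
If $\int_D|\sigma|\leq2\pi$, then $Y$ can be chosen so that $X$ is conformal
and $\int_{\partial D}\partial_\eta|Y|^2\leq0$.
\end{lemma}

\begin{proof}
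Identify $D$ conformally with $\{|\zeta|\leq1\}$, so that its metric is
$e^{2\omega}|\dd\zeta|^2$ with $\omega$ smooth, and regard tangent vectors as
complex numbers. Then $Av=q\overline v$ for a smooth function $q$, and
$\nabla_vY=(Y_\zeta+2\omega_\zeta Y)v+Y_{\overline\zeta}\,\overline v$. Thus
$X$ is conformal exactly when $Y_{\overline\zeta}=-uq$.

In the rest of this proof, Laplacians and area integrals are Euclidean, so that
$\Delta\omega=|\sigma|e^{2\omega}$. The potential
\begin{equation*}
\omega_0(\zeta):=\frac1{2\pi}\int_D\log|\zeta-\xi|\,\Delta\omega(\xi)
\end{equation*}
is $C^1$ on $\C$ and harmonic outside $D$. At infinity it equals
$\beta\log|\zeta|+o(1)$, where $\beta\leq1$ by hypothesis. On $D$, we have
$\omega-\omega_0=\operatorname{Re}G$, with $G$ holomorphic in the interior and
$C^1$ up to the boundary. Define
\begin{equation*}
y(\zeta):=-\frac1\pi\int_D\frac{(uqe^G)(\xi)}{\zeta-\xi}\qquad\text{and}\qquad
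Y:=e^{-G}y|_D\ .
\end{equation*}
Since $u$ vanishes on $\partial D$, the extension of $uqe^G$ by zero is
Lipschitz. Hence $y$ is $C^1$ on $\C$, holomorphic outside $D$, and
$O(1/|\zeta|)$ at infinity. In the interior of $D$ it is smooth and satisfies
$y_{\overline\zeta}=-uqe^G$. Thus $X$ is conformal.

The squared Riemannian norm of $Y$ is the restriction to $D$ of the $C^1$
function $P:=e^{2\omega_0}|y|^2$. Outside $D$, this is locally the squared
modulus of a holomorphic function, so it is subharmonic, and it is bounded
because $P=O(|\zeta|^{2\beta-2})$. Its mean over the circle of radius $r\geq1$
is therefore a bounded convex function of $\log r$, and so is nonincreasing.
Differentiating at $r=1$ gives the required inequality, since the flux of
$|Y|^2$ through $\partial D$ is conformally invariant.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
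Suppose that $\int_D|\sigma|\leq2\pi$. By \eqref{eq:GB}, this holds whenever
$\partial D$ has total curvature at most $4\pi$. Let $u\not\equiv0$ be smooth
and vanish on $\partial D$, and choose $Y$ as in Lemma \ref{lem:Cauchy}. Then
$X=u\nu+Y\not\equiv0$, and Lemma \ref{lem:secondvar} gives
\begin{equation*}
\int_Du\,Ju\geq-\int_D\mathcal R(X)>0\ .\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

Let $M$ and $c$ be as in Theorem \ref{thm:A}, and let $D_1$ and $D_2$ be
immersed minimal disks bounded by $c$. By \eqref{eq:GB},
\begin{equation*}
a:=K_c/2\pi\in(1,2]\ .
\end{equation*}

\subsection{The flat funnel}
The \emph{funnel} of $c$ is the half-cylinder
\begin{equation*}
E:=(\R/L\Z)\times[0,\infty)\ ,\qquad g_E:=(1+tk(s))^2\dd s^2+\dd t^2\ .
\end{equation*}
Let $(\hM,d)$ be the length space obtained from $M$ and $E$ by identifying
$(s,0)$ with $c(s)$. The following lemma and its proof are essentially
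Stadler's \cite[\S3.1]{Sta21}. We include the argument because we need the
funnel in this explicit form.

\begin{lemma}\label{lem:funnel}
The space $\hM$ is $\CAT$, and it contains $M$ isometrically.
\end{lemma}

\begin{proof}
The retraction $(s,t)\mapsto c(s)$ onto $M$ does not increase lengths. Hence
$M$ is isometrically embedded, and $d$ may be computed using paths with at most
three arcs, lying successively in $E$, $M$ and $E$.

We approximate $c$ by polygons. Let $h:=L/n$. Push $c$ into the interior of $M$
by a $C^2$-small perturbation, and inscribe a geodesic polygon $c_n$ with
vertices at the parameters $s_m:=mh$ and constant speed on each side. If the
perturbation tends to zero slowly enough as $n\to\infty$, then $c_n$ is
eventually simple, it converges uniformly to $c$, and, uniformly in $m$, its
$m$-th side has length $\ell_m=h+o(h)$ and is followed by an exterior angle
$\theta_m=hk(s_m)+o(h)$. The planar region
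\begin{equation*}
\big\{\ell_mr+ite^{-i\theta_mr}\ :\ 0\leq r\leq1\ ,\ t\geq0\big\}
\end{equation*}
is the union of a half-strip of width $\ell_m$ and a sector of angle
$\theta_m$. Joining these regions cyclically along their unbounded edges gives
a flat half-cylinder $E_n$, whose boundary has sides $\ell_m$ and angles
$\pi+\theta_m$. Let $\hM_n$ be $M$ with $E_n$ attached along $c_n$.

We claim that $\hM_n$ is $\CAT$. It is complete and simply connected, so by
Lemma \ref{lem:MCAT} we need only check this near a point $p\in c_n$. Let
$[p,x]$ and $[p,y]$ be the two short segments of $c_n$ leaving $p$, and let
$\pi-\theta$ be the angle between them. Near $p$, we may attach $E_n$ in two
steps. First glue a sector of angle $\theta$ along $[p,x]$. Its free edge and
$[p,y]$ then form a geodesic: any path between them crosses $[p,x]$, and so, by
triangle comparison, is no shorter than the corresponding path in the plane,
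where the angles $\theta$ and $\pi-\theta$ add up to a straight angle. Next
glue a half-disk along this geodesic. Both steps preserve the $\CAT$ property,
and the claim follows.

In the coordinates $s=s_m+hr$ and $t$, the metric of $E_n$ is
\begin{equation*}
\Big|\Big(\frac{\ell_m}h+t\,\frac{\theta_m}h\,e^{-i\theta_mr}\Big)\dd s
+ie^{-i\theta_mr}\dd t\Big|^2\ ,
\end{equation*}
which converges to $g_E$ uniformly on compact sets. Distances in $E_n$ thus
converge locally uniformly to distances in $E$. The nearest point projection of
$E_n$ onto its boundary does not increase lengths, so distances in $\hM_n$ may
also be computed with three arcs. Since $c_n\to c$, they converge to distances
in $\hM$, which is therefore $\CAT$.
\end{proof}

\begin{lemma}\label{lem:end}
The funnel is flat, and a neighbourhood of its end has a conformal coordinate
$w$, with range $\{|w|>R\}$, in which $g_E\leq C|w|^2|\dd w|^2$.
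\end{lemma}

\begin{proof}
Let $\vartheta(s):=\int_0^sk$. On the universal cover of $E$, the function
\begin{equation*}
F(s,t):=F_0+te^{i\vartheta(s)}+i\int_0^se^{i\vartheta}
\end{equation*}
satisfies $\dd F=e^{i\vartheta}(\dd t+i(1+tk)\dd s)$, and so is a local
isometry into $\C$. We orient $E$ so that $F$ is holomorphic. For some
$b\in\C$,
\begin{equation*}
F(s+L,t)=e^{2\pi ia}F(s,t)+2\pi ib\ ,
\end{equation*}
and when $a<2$ we choose the constant $F_0$ so that $b=0$. For bounded $s$ and
large $t$, Rouch\'e's theorem, applied in the variable $\log w$, shows that the
equation
\begin{equation*}
w^a+b\log w=F
\end{equation*}
has a unique solution with $\log w=\frac1a(\log t+i\vartheta(s))+o(1)$. By
uniqueness, replacing $s$ by $s+L$ adds $2\pi i$ to $\log w$. Thus $w$ is a
holomorphic function near the end of $E$, which tends to infinity with $t$ and
winds once around $0$ along each circle $\{t=\mathrm{const}\}$. By the argument
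principle, it takes each large value exactly once. Finally,
$g_E=|aw^{a-1}+b/w|^2|\dd w|^2$, and $a\leq2$.
\end{proof}

\subsection{Completing the disks to planes}
For $j\in\{1,2\}$, let $\Sigma_j$ be the abstract surface obtained by gluing
$E$ to $D_j$ along their boundaries. The Fermi coordinates of $\partial D_j$ in
$D_j$ extend $(s,t)$ to small $t\leq0$, and in these coordinates the metric of
$\Sigma_j$ is Lipschitz. A H\"older continuous metric has isothermal
coordinates of class $C^1$ (Korn--Lichtenstein, see \cite{Che55}), so
$\Sigma_j$ is a Riemann surface. Adding the point $w=\infty$ turns it into a
sphere. By uniformization, there is a conformal $C^1$ diffeomorphism
$\varphi_j:\C\to\Sigma_j$, and after an affine change of the variable
$\zeta\in\C$ we may assume that
\begin{equation}\label{eq:normalization}
w(\varphi_j(\zeta))=\zeta+O(1/|\zeta|)\qquad\text{as }\zeta\to\infty\ .
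\end{equation}
The metric of $\Sigma_j$ pulls back to $\rho_j^2|\dd\zeta|^2$, with $\rho_j$
continuous and positive. Let $\Phi_j:\C\to\hM$ be the composition of
$\varphi_j$ with the natural map $\Sigma_j\to\hM$, and let
$\Gamma_j:=\varphi_j^{-1}(\partial D_j)$, a $C^1$ Jordan curve. Off $\Gamma_j$,
the map $\Phi_j$ is a smooth, conformal, minimal immersion into $M$ or into the
interior of $E$, and is therefore harmonic. Along $\Gamma_j$ we need only the
following.

\begin{lemma}\label{lem:firstorder}
As $v\to0$, uniformly for $\zeta$ in compact sets,
\begin{equation*}
d\big(\Phi_j(\zeta),\Phi_j(\zeta+v)\big)=\rho_j(\zeta)|v|+o(|v|)\ .
\end{equation*}
\end{lemma}

\begin{proof}
By compactness, it suffices to show that
$d(\Phi_j(\zeta),\Phi_j(\zeta'))/|\zeta-\zeta'|$ tends to $\rho_j(\zeta_0)$ as
$\zeta,\zeta'\to\zeta_0$. This is clear if $\zeta_0\notin\Gamma_j$, and the
upper bound always holds because $\Sigma_j\to\hM$ does not increase lengths.

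Let $\zeta_0\in\Gamma_j$ and $p:=\Phi_j(\zeta_0)$. Extend the Fermi coordinates
$(s,t)$ from the sheet of $D_j$ near $\varphi_j(\zeta_0)$ to smooth functions
near $p$ in $M$, whose differentials at $p$ vanish on the normal to that sheet.
Together with the coordinates $(s,t)$ of $E$, they define a map $\Pi$ from a
neighbourhood of $p$ in $\hM$ to $\R^2$. On both $M$ and $E$, the differential
of $\Pi$ at $p$ has norm $1$, so the Lipschitz constant of $\Pi$ on small balls
about $p$ tends to $1$. Moreover, $\Pi\circ\Phi_j$ is $C^1$, and its derivative
at $\zeta_0$ is $\rho_j(\zeta_0)$ times an isometry. The lower bound follows.
\end{proof}

\subsection{The distance between the planes}
We now set
\begin{equation*}
f:=d(\Phi_1,\Phi_2)^2\qquad\text{and}\qquad\Gamma:=\Gamma_1\cup\Gamma_2\ .
\end{equation*}

\begin{lemma}\label{lem:subharmonic}
The continuous function $f$ is subharmonic on $\C$. On $\C\setminus\Gamma$, it
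satisfies $\Delta f\geq4(\rho_1-\rho_2)^2$ in the sense of distributions.
\end{lemma}

\begin{proof}
We first work in a small disk disjoint from $\Gamma$. Suppose that the images
of $\Phi_1$ and $\Phi_2$ avoid $\partial M$ there, so that midpoints of nearby
points are Riemannian midpoints. Take the midpoint of $\Phi_j(\zeta\pm h)$ and
the midpoint of $\Phi_j(\zeta\pm ih)$, and let $p_j$ be the midpoint of these
two points. In normal coordinates about $\Phi_j(\zeta)$, the midpoint of two
points of norm $O(h)$ is their average, up to $O(h^3)$. Hence
$p_j=\frac{h^2}4\tau_j+O(h^3)$, where $\tau_j$ is the tension field of $\Phi_j$
at $\zeta$, which vanishes. Each of the two segments we started from has length
$2h\rho_j(\zeta)+O(h^2)$. Three applications of \eqref{eq:quad} therefore give,
locally uniformly,
\begin{equation*}
f(\zeta)+O(h^3)=d(p_1,p_2)^2
\leq\frac14\sum_{m=0}^3f(\zeta+i^mh)-h^2(\rho_1-\rho_2)^2(\zeta)+O(h^3)\ .
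\end{equation*}
Dividing by $h^2/4$ and letting $h\to0$ yields
$\Delta f\geq4(\rho_1-\rho_2)^2$. If some $\Phi_j$ meets $\partial M$, we apply
the same computation to $C^2$-close maps into the interior of $M$. Their
tension fields and their failure to be conformal contribute an error which
tends uniformly to zero, and the inequality passes to the limit.

It remains to cross $\Gamma$. By Lemma \ref{lem:firstorder} and \eqref{eq:CN},
the point $\Phi_j(\zeta)$ lies within $o(|v|)$ of the midpoint of
$\Phi_j(\zeta\pm v)$. By \eqref{eq:quad}, it follows that, locally uniformly on
$\C$,
\begin{equation*}
f(\zeta)\leq\tfrac12f(\zeta+v)+\tfrac12f(\zeta-v)+o(|v|)\ .
\end{equation*}
Let $f_h(\zeta)$ be the mean of $f$ over the circle of radius $h$ about
$\zeta$. Then $f_h-f\geq-o(h)$ on the $h$-neighbourhood of $\Gamma$, which has
area $O(h)$, and $f_h-f\geq0$ elsewhere by the first part. For every test
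function $\chi\geq0$, we thus have
\begin{equation*}
\int_\C f\Delta\chi=\lim_{h\to0}\frac4{h^2}\int_\C(f_h-f)\chi\geq0\ .\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorems \ref{thm:MY} and \ref{thm:B}, the curve $c$ bounds an embedded,
strictly stable minimal disk. It remains to show that $D_1=D_2$.

For large $\zeta$, by \eqref{eq:normalization}, the $w$-coordinates of
$\Phi_1(\zeta)$ and $\Phi_2(\zeta)$ differ by $O(1/|\zeta|)$. By Lemma
\ref{lem:end}, the segment joining them has $g_E$-length $O(1)$. Thus $f$ is a
bounded subharmonic function on $\C$, and by Liouville's theorem it is
constant.

Lemma \ref{lem:subharmonic} now gives $\rho_1=\rho_2$. The metric
$\rho_j^2|\dd\zeta|^2$ is negatively curved inside $\Gamma_j$, by
\eqref{eq:GC}, and flat outside $\Gamma_j$. The two curves therefore have the
same exterior $U$, and both $\varphi_1$ and $\varphi_2$ map $U$ conformally
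onto the interior of $E$. Hence $\varphi_2^{-1}\circ\varphi_1$ is a conformal
automorphism of the Jordan domain $U\cup\{\infty\}$, of the form
$\zeta+O(1/|\zeta|)$ by \eqref{eq:normalization}. By the Schwarz lemma, it is
the identity. The constant $f$ thus vanishes on $U$, so that $\Phi_1=\Phi_2$
everywhere, and $D_1=D_2$.
\end{proof}

\end{document}
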